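# Short proofs of the Conlon–Janzer–Lee bounds for subdivided complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two tight bounds of Conlon, Janzer and Lee, $\mathrm{ex}(n,K'_{s,t})=O(n^{3/2-1/(2s)})$ and $\mathrm{ex}(n,L_{s,t}(k))=O(n^{1+s/(sk+1)})$. The proofs use only random walks, convexity and greedy embedding. They need neither a regularisation of the host graph nor the recursive hierarchy of admissible and good paths.

## 1. Introduction

Let $\mathrm{ex}(n,H)$ be the largest number of edges in an $H$-free graph on $n$ vertices. The graph $K'_{s,t}$ is obtained from $K_{s,t}$ by replacing each edge with a path of length $2$. The graph $L_{s,t}(k)$ is obtained from $K_{s,t}$ by replacing each edge with a path of length $k$ and joining a new vertex, the *apex*, to all vertices in the part of size $t$.

Conlon, Janzer and Lee [3, Theorems 1.8 and 1.12] proved the following results, settling a conjecture and a problem of Kang, Kim and Liu [8].

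**Theorem 1.** *For all integers $2\le s\le t$, we have $\mathrm{ex}(n,K'_{s,t})=O(n^{3/2-\frac1{2s}})$.*

**Theorem 2.** *For all integers $s,t,k\ge1$, we have $\mathrm{ex}(n,L_{s,t}(k))=O(n^{1+\frac{s}{sk+1}})$.*

Both bounds are tight for large $t$, by the construction of Bukh and Conlon [1]. We reprove both theorems in full. We do not treat the separate $o(n^{2-1/r})$ estimate in [3], which Sudakov and Tomon [10] have since strengthened.

### Previous proofs

Theorem 1 improved on bounds in [4, 5, 8]. Its proof in [3] passes to an almost-regular subgraph. It then combines a lemma on light edges from [5], Ramsey's theorem and two rounds of double counting.

The proof of Theorem 2 in [3] also begins by regularising. It defines admissible and good paths by mutual recursion, using a rapidly growing sequence of thresholds. To show that most paths are good, it repeatedly constructs subdivided stars and joins them up, according to the quotient and remainder of $k$ on division by the length of a bad path.

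Both theorems have been generalised. Janzer [6] extended Theorem 1 to paths of any length, after Jiang and Qiu [7] had handled lengths $3$ and $4$. The key theorem in the recent AI-generated proof of the rational exponents conjecture contains Theorem 2; see the account in [2, Theorem 1.3]. Both [6] and [2] retain the regularisation and the hierarchy of paths from [3].

### What is new

The contribution of this paper is the proofs. We fix small hitting sets in advance and use the fact that a random step almost never lands in a small set determined by earlier choices.

- For Theorem 1, a single exchange of a leaf replaces the Ramsey argument and the double counting.
- For Theorem 2, a one-line observation about cuts handles all path lengths $\ell\ge3$ at once (Lemma 4). It replaces both the hierarchy of thresholds and the construction of subdivided stars.
- Both proofs need only a lower bound on the minimum degree.

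Several ideas are borrowed. The overall plan, to control paths with given ends and then count spiders, is from [3], and Lemma 5 adapts the length-two case of the embedding there. Heavy pairs come from [4, 5]. Lemma 3 is the convexity argument of Kővári, Sós and Turán [9]. Lengthening a leg by stepping back and forth at its end is an idea of Janzer [6, Section 3], who applied it to pruned families of spiders while quoting the path lemma of [3]. Our leaf exchange and cut observation express that idea through hitting sets, and we use it to prove the path lemma itself. No result from these papers is assumed.

## 2. Preliminaries

Let $H$ be the forbidden graph and let $h=|V(H)|$. A graph of average degree $D$ has a subgraph of minimum degree at least $D/2$. It therefore suffices to take an $H$-free graph $G$ with $n$ vertices and minimum degree $d$, and to prove
$$d^{2s}=O(n^{s-1})\quad\text{for Theorem 1},\qquad d^{sk+1}=O(n^s)\quad\text{for Theorem 2}.$$
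We may assume that $d$ is large. Implied constants depend only on $s,t,k$, and $o(1)$ tends to $0$ as $d\to\infty$, uniformly in $G$.

**Greedy embedding.** While we embed $H$, fewer than $h$ vertices are in use. So any set of $h$ candidates for the next vertex contains an unused one.

**Spiders.** A *spider* consists of an ordered list of paths, its *legs*, which start at a common *centre* and are otherwise disjoint. The far ends of the legs are its *feet*. All its other vertices form its *interior*. For Theorem 1, our spiders have $s$ legs of length $2$. For Theorem 2, they have one leg of length $1$ and $s$ legs of length $k$. In both cases, $t$ spiders with the same tuple of feet and disjoint interiors form a copy of $H$.

For each tuple $\mathbf u$ of vertices, fix a maximal family of spiders with feet $\mathbf u$ and disjoint interiors. Let $B(\mathbf u)$ be the union of these interiors. The family has fewer than $t$ members, so
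$$|B(\mathbf u)|<h,\quad\text{and }B(\mathbf u)\text{ meets the interior of every spider with feet }\mathbf u.\tag{1}$$

**Random walks.** A random walk moves at each step to a uniformly random neighbour. Given the past, a step lands in a set of size $O(1)$ with probability $O(1/d)$. In particular, a walk or tree grown by $O(1)$ such steps has distinct vertices with probability $1-o(1)$.

A random walk is *stationary* if it starts at each vertex $x$ with probability $\deg(x)/(2e(G))$. It then equals a given walk $x_0\dots x_m$, where $m\ge1$, with probability $\big(2e(G)\prod_{0<i<m}\deg(x_i)\big)^{-1}$. Hence subwalks and reversals of stationary walks are stationary.

**Lemma 3.** *Let $0<\varepsilon\le1$ and $d\ge h^2\varepsilon^{-h}$. Let $x_0\dots x_m$ be a stationary walk with $m\ge2$, and let $\mathcal R\subseteq V(G)^2$ satisfy $\Pr[(x_0,x_m)\in\mathcal R]\ge\varepsilon$. Then there are a vertex $v$ and sets $T\subseteq N(v)$ and $Y\subseteq V(G)$ such that*
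$$T\times Y\subseteq\mathcal R,\qquad |T|=h,\qquad |Y|\ge\varepsilon^hd/2\ge h.$$
*If $m=2$, we may also take $Y\subseteq N(v)$.*

*Proof.* Given $x_1,\dots,x_m$, the vertex $x_0$ is a uniform neighbour of $x_1$. Choose $h$ independent uniform neighbours $a_1,\dots,a_h$ of $x_1$. By Jensen's inequality, all the pairs $(a_i,x_m)$ lie in $\mathcal R$ with probability at least $\varepsilon^h$. Two of the $a_i$ coincide with probability at most $\binom h2/d\le\varepsilon^h/2$.

So we can fix $x_1=v$ and distinct $a_1,\dots,a_h$, forming a set $T$, such that $T\times\{x_m\}\subseteq\mathcal R$ with conditional probability at least $\varepsilon^h/2$. Let $Y$ be the set of possible values of $x_m$ for which this inclusion holds. Under the conditioning, $x_1\dots x_m$ is a random walk from $v$, so each value of $x_m$ has probability at most $1/d$. Thus $|Y|\ge\varepsilon^hd/2$, and $Y\subseteq N(v)$ if $m=2$. ∎

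## 3. Proof of Theorem 1

Let $H=K'_{s,t}$. Call a pair of vertices *heavy* if it has at least $h$ common neighbours. If $|T|,|Y|\ge h$ and all pairs in $T\times Y$ are heavy, then $H$ embeds greedily. So, by Lemma 3, the ends of a stationary walk of length $2$ form a heavy pair with probability $o(1)$.

Consider a spider with centre $x$, legs $xb_iu_i$ and feet $\mathbf u=(u_1,\dots,u_s)$. Write $\mathbf u^{i\to x}$ for $\mathbf u$ with $u_i$ replaced by $x$. Call the spider *good* if

- (i) none of the pairs $(x,u_i)$, and none of the pairs $(b_i,b_j)$ with $i\ne j$, is heavy; and
- (ii) $b_i\notin B(\mathbf u^{i\to x})$ for every $i$.

**There are at least $nd^{2s}/2$ good spiders.** Choose $x$ with probability proportional to its degree, and run $s$ independent random walks $xb_iu_i$. With probability $1-o(1)$ they form a spider. The walks $xb_iu_i$ and $b_ixb_j$ are stationary, so (i) fails with probability $o(1)$. Given $x$ and all legs but the $i$th, the set $B(\mathbf u^{i\to x})$ is determined and $b_i$ is uniform in $N(x)$. So (ii) fails with probability at most $sh/d$.

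We therefore obtain a good spider with probability at least $1/2$. The claim follows, since any particular spider has probability at most
$$\frac{\deg(x)}{2e(G)}\cdot\frac1{\deg(x)^s}\cdot\frac1{d^s}\le\frac1{nd^{2s}}.$$

**Only $O(1)$ good spiders have given feet.** Fix $\mathbf u$, and let $\mathcal S$ be the set of good spiders with feet $\mathbf u$.

(a) *Only $O(1)$ members of $\mathcal S$ have a given centre.* Indeed, (i) leaves fewer than $h$ choices for each $b_i$.

(b) *Only $O(1)$ members of $\mathcal S$ have two given distinct vertices in their interior.* There are $O(1)$ choices for the positions of these two vertices. Either one of them is the centre, or they are some $b_i$ and $b_j$, in which case (i) leaves fewer than $h$ choices for the centre. Now apply (a).

(c) *For given $i$ and $z$, only $O(1)$ members of $\mathcal S$ have $b_i=z$.* Fix one such spider, if there is any, and let $x$ be its centre. The set
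$$A=\{x\}\cup B(\mathbf u^{i\to x})$$
has at most $h$ elements, and $z\notin A$ by (ii). We claim that every $S\in\mathcal S$ with $b_i=z$ has an interior vertex in $A$. This is clear if $x$ is interior to $S$. Otherwise $x$ is not in $S$ at all, as it is not an entry of $\mathbf u$. Since $x$ is adjacent to $z$, we can exchange the foot $u_i$ of $S$ for $x$. The result is a spider with the same interior and with feet $\mathbf u^{i\to x}$, so the claim follows from (1). Now apply (b) to $z$ and each vertex of $A$.

By (1), every member of $\mathcal S$ has its centre or some $b_i$ in $B(\mathbf u)$. Hence (a) and (c) give $|\mathcal S|=O(1)$.

There are at most $n^s$ choices of $\mathbf u$, so $nd^{2s}=O(n^s)$, as required. ∎

## 4. Proof of Theorem 2

Let $H=L_{s,t}(k)$.

### Walks of length at least three

Let $x\ne y$ and $2\le j\le k$. A *$j$-cut* for $(x,y)$ is a set of at most $h+k-j$ vertices, containing neither $x$ nor $y$, that meets every path of length $j$ from $x$ to $y$. Call $(x,y)$ *$j$-linked* if it has no $j$-cut.

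For each $j$ for which $(x,y)$ has a $j$-cut, choose one, and let $Z(x,y)$ be the union of the chosen cuts. Put $Z(x,x)=\emptyset$. Then $|Z(x,y)|\le k(h+k)=O(1)$.

The key observation is the following.

> $(*)$ Let $x,y,z$ be distinct, with $yz\in E(G)$ and $y\notin Z(x,z)$. If $(x,y)$ is $j$-linked and $j<k$, then $(x,z)$ is $(j+1)$-linked.

Otherwise, adding $z$ to the chosen $(j+1)$-cut for $(x,z)$ would give a $j$-cut for $(x,y)$, because any path from $x$ to $y$ that avoids $z$ extends along the edge $yz$.

**Lemma 4.** *Let $3\le\ell\le k$. With probability $1-o(1)$, a stationary walk $x_0\dots x_\ell$ has $x_i\in Z(x_0,x_\ell)$ for some $0<i<\ell$.*

*Proof.* First, for fixed $m\ge2$, the ends of a stationary walk of length $m$ are $k$-linked with probability $o(1)$. Otherwise Lemma 3 gives $v$, $T\subseteq N(v)$ and $Y$, with $|T|,|Y|\ge h$ and all pairs in $T\times Y$ being $k$-linked. Place the apex of $H$ at $v$, the part of size $t$ in $T$, and the part of size $s$ in $Y$, using distinct vertices. Then add the $st$ paths of length $k$ one at a time. This is possible because the other vertices already in use never form a $k$-cut. We obtain a copy of $H$, a contradiction.

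Since $\ell-1\ge2$, all of the following hold with probability $1-o(1)$:

- the walk is a path;
- $x_\ell\notin Z(x_0,x_{\ell-1})$;
- neither $(x_0,x_{\ell-1})$ nor $(x_0,x_\ell)$ is $k$-linked.

Suppose that they hold, but that none of $x_1,\dots,x_{\ell-1}$ lies in $Z(x_0,x_\ell)$. Then $(x_0,x_\ell)$ is $\ell$-linked, since our path would have to meet a chosen $\ell$-cut. Moreover,
$$x_{\ell-1}\notin Z(x_0,x_\ell)\quad\text{and}\quad x_\ell\notin Z(x_0,x_{\ell-1}),$$
so $(*)$ applies in both directions along the edge $x_{\ell-1}x_\ell$. Thus $(x_0,x_{\ell-1})$ is $(\ell+1)$-linked, $(x_0,x_\ell)$ is $(\ell+2)$-linked, and so on until the length reaches $k$. One of the two pairs is then $k$-linked, a contradiction. ∎

### Walks of length two

The probability that a random walk from $x$ is at $y$ after two steps is
$$q(x,y)=\sum_{r\in N(x)\cap N(y)}\frac1{\deg(x)\deg(r)}.$$
Set $\varepsilon=1/(8sk)$ and $M=h+2h\varepsilon^{-h}$.

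**Lemma 5.** *If $k\ge2$, a stationary walk $x_0x_1x_2$ has $q(x_0,x_2)>M/d^2$ with probability less than $\varepsilon$.*

*Proof.* Otherwise Lemma 3 gives a vertex $v$ and sets $T,Y\subseteq N(v)$, with $|T|=h$ and $|Y|\ge\varepsilon^hd/2\ge h$, such that $q>M/d^2$ on $T\times Y$. In particular, each pair in $T\times Y$ has more than $M\ge h$ common neighbours.

Let $R$ be the set of vertices with at least $h$ neighbours in $Y$. For any $x\in T$,
$$\frac{M|Y|}{d^2}<\sum_{y\in Y}q(x,y)=\sum_{r\in N(x)}\frac{|N(r)\cap Y|}{\deg(x)\deg(r)}\le\frac{|R||Y|}{d^2}+\frac hd.$$
Hence $|R|>M-hd/|Y|\ge h$.

Divide the non-apex vertices of $H$ into levels $0,\dots,k$ along the $st$ paths, so that level $0$ is the part of size $s$ and level $k$ is the part of size $t$. Place the apex at $v$ and continue greedily.

- If $k$ is even, place levels $0,2,\dots,k$ alternately in $Y$ and $T$.
- If $k$ is odd, place level $0$ in $R$, and place each vertex of level $1$ at a neighbour in $Y$ of its predecessor. Then place levels $3,5,\dots,k$ alternately in $T$ and $Y$.

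In both cases level $k$ lies in $N(v)$. Each remaining vertex of $H$ has exactly two neighbours, one placed in $T$ and one in $Y$, so we can place it at an unused common neighbour. This gives a copy of $H$, a contradiction. ∎

### Counting spiders

Call a path $x_0\dots x_\ell$ with $1\le\ell\le k$ *tame* if

- $q(x_a,x_{a+2})\le M/d^2$ for all $0\le a\le\ell-2$; and
- every subpath $x_a\dots x_b$ with $b-a\ge3$ has an internal vertex in $Z(x_a,x_b)$.

Subpaths of tame paths are tame. By Lemmas 4 and 5, a stationary walk of length $k$ is a tame path with probability at least $1-k\varepsilon-o(1)$. (This is trivial for $k=1$.)

Let $p_\ell$ be the maximum, over all $x$ and $y$, of the probability that a random walk of length $\ell$ from $x$ is a tame path ending at $y$. Then $p_1\le1/d$ and $p_2\le M/d^2$. For $\ell\ge3$, splitting the path at a vertex of $Z(x,y)$ gives
$$p_\ell\le k(h+k)\sum_{i=1}^{\ell-1}p_i\,p_{\ell-i}.$$
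By induction,
$$p_\ell=O(d^{-\ell})\qquad(1\le\ell\le k).\tag{2}$$

Now take a stationary walk $uv$ of length $1$, and run $s$ independent random walks $W_1,\dots,W_s$ of length $k$ from $v$. Each $uW_j$ is a stationary walk of length $k+1$. Let $E$ be the event that all $sk+2$ vertices are distinct and that, for every $j$, both subwalks of $uW_j$ of length $k$ are tame. Then
$$\Pr[E]\ge1-2sk\varepsilon-o(1)\ge\tfrac12.$$

Condition on $u$, and fix vertices $r_1,\dots,r_s$. Suppose that $E$ occurs and that each $W_j$ ends at $r_j$. We then have a spider with feet $(u,r_1,\dots,r_s)$. By (1), some walk $uW_j$ is at some vertex $z\in B(u,r_1,\dots,r_s)$ after $i$ steps, where $1\le i\le k$. There are at most $shk$ choices of $(j,z,i)$.

For a given choice, $uW_j$ must consist of a tame path of length $i$ from $u$ to $z$, followed by a tame path of length $k+1-i$ from $z$ to $r_j$. This has probability at most $p_i\,p_{k+1-i}$. Given $uW_j$, the other $s-1$ walks are independent, and each must be a tame path of length $k$ with prescribed ends. By (2), the probability of all this is at most
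$$p_i\,p_{k+1-i}\,p_k^{\,s-1}=O(d^{-(sk+1)}).$$

Summing over $(j,z,i)$ and over the $n^s$ choices of $r_1,\dots,r_s$, and then averaging over $u$, we obtain
$$\tfrac12\le\Pr[E]=O(n^sd^{-(sk+1)}).$$
Thus $d^{sk+1}=O(n^s)$, as required. ∎
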